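\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}
\newcommand\Sp{{\rm Sp}}
\newcommand\U{{\rm U}}
\newcommand\Herm{\mathcal{H}}
\newcommand\Kil{\mathcal{K}}
\newcommand\Neg{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Minimal Lagrangian submanifolds of least Morse index]{The Clifford torus has the least Morse index among minimal Lagrangian submanifolds of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed minimal Lagrangian submanifold of $\C\P^n$ has Morse index at least $n$, and that up to coverings only the Clifford torus attains this value. We also prove that the negative eigenvalues of the Jacobi operator add up to at most $-2n(n+1)$, with equality exactly for the Hamiltonian stable submanifolds with parallel second fundamental form.
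\end{abstract}
\maketitle

\section*{Introduction}

We determine, in every dimension, the minimal Lagrangian submanifolds of $\C\P^n$ which come closest to being stable.

Throughout, $\C\P^n$ carries the Fubini--Study metric of holomorphic sectional curvature $4$, whose Einstein constant is $\kappa=2(n+1)$. Submanifolds are closed, connected and immersed, and need not be orientable. A submanifold is {\em totally real} if the K\"ahler form vanishes on it, and {\em Lagrangian} if in addition it has dimension $n$. The {\em Morse index} $\Ind(M)$ of a minimal submanifold $M$ is the number of negative eigenvalues of its Jacobi operator, counted with multiplicity on the domain of the immersion. A minimal Lagrangian submanifold $L$ is {\em Hamiltonian stable} if the second variation of volume is non-negative on the normal fields $J\nabla u$, $u\in C^\infty(L)$. Both notions are governed by the Hodge Laplacian $\Delta$, by the following result of \cite{O}.

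\medskip
{\bf Theorem} [Oh] {\em Let $L$ be a minimal Lagrangian submanifold of $\C\P^n$. When a $1$-form $\alpha$ is identified with the normal field $J\alpha^\sharp$, the Jacobi operator of $L$ becomes $\Delta-\kappa$. In particular $L$ is Hamiltonian stable if and only if the first positive eigenvalue $\lambda_1(L)$ of $\Delta$ on functions is at least $\kappa$.}
\medskip

Lawson and Simons \cite{LS} proved that the stable minimal submanifolds of $\C\P^n$ are the complex ones. A minimal Lagrangian submanifold is therefore always unstable, and one may ask how small its index can be. The Clifford torus
\[
T^n=\{[z_0:\dots:z_n]\ :\ |z_0|=\dots=|z_n|\}
\]
has index $n$. For surfaces the question was answered by Urbano \cite{U1}, \cite{U2}: the least index in $\C\P^2$ is $2$, and it characterizes $T^2$. Our first result answers it in all dimensions, and for totally real submanifolds of any codimension.

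\begin{theorem}\label{index}
Let $M$ be a totally real minimal submanifold of $\C\P^n$ of dimension $m\geq1$. Then
\[
\Ind(M)\geq m .
\]
If equality holds, then up to a holomorphic isometry $M$ is a covering of the Clifford torus $T^m$ of a linear subspace $\C\P^m$. This torus has index $m$ in $\C\P^n$, so it is the only embedded submanifold attaining the bound.
\end{theorem}

Amarzaya and Ohnita \cite{AO} proved the Hamiltonian stability of the standard Lagrangian embeddings of
\begin{equation}\label{list}\tag{$*$}
\SU(p)/\Z_p,\quad \SU(p)/\SO(p)\Z_p,\quad \SU(2p)/\Sp(p)\Z_{2p},\quad E_6/F_4\Z_3 .
\end{equation}
Like $\R\P^n$ and $T^n$, these have parallel second fundamental form \cite{NT}. They asked whether Hamiltonian stability forces this property, and Bedulli and Gori \cite{BG} showed that it does not, by means of an $\SU(2)$-orbit in $\C\P^3$. Our second result gives the stability condition that does force it. Denote by $\Neg(L)$ the sum of the absolute values of the negative eigenvalues of the Jacobi operator, with multiplicity.

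\begin{theorem}\label{total}
Every minimal Lagrangian submanifold $L$ of $\C\P^n$ satisfies
\[
\Neg(L)\geq 2n(n+1),
\]
and the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\Neg(L)=2n(n+1)$;
\item[(b)] every eigenform of $\Delta-\kappa$ with negative eigenvalue is dual to a Killing field of $\C\P^n$ tangent to $L$;
\item[(c)] $L$ is Hamiltonian stable and has parallel second fundamental form.
\end{itemize}
\end{theorem}

The same argument gives a second sharp bound for the index, which singles out the spaces \eqref{list}.

\begin{theorem}\label{scalar}
Let $L$ be a minimal Lagrangian submanifold of $\C\P^n$, and let $\sigma$ be the mean value of its scalar curvature. Then
\[
\Ind(L)\geq\frac{n^2(n+1)}{n(n+1)-\sigma}.
\]
Equality holds if and only if $L$ is Einstein and satisfies {\rm (c)}. The embedded submanifolds attaining it are $\R\P^n$, $T^n$ and those in \eqref{list}.
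\end{theorem}

These results concern the second variation only. They do not decide Oh's conjecture that $T^n$ minimizes volume in its Hamiltonian isotopy class, for which see \cite{LMY} in the case $n=2$.

To prove them we move the submanifold by the projective transformations $e^{tH}$, with $H$ Hermitian. These variations, and the trace of the second variation over them, are those of Lawson and Simons \cite{LS}. Our sum rules for $1$-forms are in the spirit of Urbano's inequalities \cite{U1} for the first two eigenvalues of $\Delta$. A negative trace by itself gives only one unstable direction. The new ingredient is a sharp bound on the part of the trace that a single direction can carry, together with the study of the directions that attain it.

\section{The projective variations of $M\subset\C\P^n$ and its Morse index}

\paragraph{\bf The quadratic form $B$}
Put $N=n+1$. We write $(u,v)=\sum u_j\bar v_j$ for the Hermitian product of $\C^N$ and $\langle u,v\rangle$ for its real part. Let $\Herm$ be the real vector space of Hermitian $N\times N$ matrices, with the norm $|H|^2=\tr H^2$. All integrals are taken with respect to the Riemannian measure, normalized to have total mass one.

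For the moment let $M$ be any minimal submanifold of $\C\P^n$, of dimension $m$. For $H\in\Herm$ set
\[
B(H)=\frac{1}{\Vol(M)}\,\frac{d^2}{dt^2}\Big|_{t=0}\Vol(e^{tH}M).
\]
Since $M$ is minimal, $B(H)$ is the normalized index form of $M$ evaluated on the normal part of the initial velocity, which is linear in $H$. Hence $B$ is a quadratic form with at most $\Ind(M)$ negative eigenvalues.

Let $z\in S^{2N-1}$ lie over a point of $M$, and let $e_1,\dots,e_m\in\C^N$ be the horizontal lifts at $z$ of an orthonormal tangent frame, so that $(e_a,z)=0$. Define real numbers, linear in $H$, by
\begin{equation}\label{entries}
(Hz,z)=f,\qquad (Hz,e_a)=s_a-i\xi_a,\qquad (He_a,e_b)=h_{ab}-ik_{ab}.
\end{equation}
They do not depend on the choice of $z$ in its fibre. They define on $M$ a function $f$, two $1$-forms $s=\frac12df$ and $\xi$, a symmetric tensor $h$ and a skew-symmetric tensor $k$. We add the subscript $H$ when it is needed. Norms of tensors are summed over all indices.

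The preimage $\widehat M$ of $M$ in the sphere has volume $2\pi\Vol(M)$. Let $P$ be the real span of $z,iz,e_1,\dots,e_m$, which is the tangent space of the cone over $\widehat M$. For a matrix $C$, let $C_P$ be its restriction to $P$ followed by the orthogonal projection onto $P$. The map $z\mapsto e^{tH}z/|e^{tH}z|$ carries $\widehat M$ to the preimage of $e^{tH}M$, with Jacobian
\[
j_t=\frac{\big(\det (e^{2tH})_P\big)^{1/2}}{|e^{tH}z|^{m+2}} .
\]
Put $w_H=\tr H_P-(m+2)f=\tr h-mf$. Expanding in $t$ we find
\[
\log j_t=t\,w_H+t^2\big(w_{H^2}-|H_P|^2+(m+2)f^2\big)+O(t^3).
\]
By minimality $\int w_H=0$ for every Hermitian matrix, and in particular $\int w_{H^2}=0$. Therefore
\begin{equation}\label{B1}
B(H)=\int_M \big(w_H^2+2(m+2)f^2-2|H_P|^2\big).
\end{equation}
As $|H_P|^2=2f^2+2|s|^2+2|\xi|^2+|h|^2$, this can be written
\begin{equation}\label{B2}
B(H)=\int_M \big(w_H^2+2mf^2-4|s|^2-4|\xi|^2-2|h|^2\big).
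\end{equation}

\paragraph{\bf The trace of $B$}
The symbol $\sum_H$ will denote a sum over an orthonormal basis of $\Herm$. For all vectors $u,v,u',v'\in\C^N$ one has
\[
\sum_H (Hu,v)(Hu',v')=(u,v')(u',v).
\]
Write $(e_a,e_b)=\delta_{ab}+i\Omega_{ab}$. Up to sign, $\Omega$ is the restriction of the K\"ahler form to $M$. The identity above gives
\[
\sum_H f^2=1,\qquad \sum_H\big(|s|^2+|\xi|^2\big)=m,
\]
\[
\sum_H w_H^2=m^2+m+|\Omega|^2,\qquad 2\sum_H|h|^2=m^2+m-|\Omega|^2 .
\]
Substituting in \eqref{B2} we recover the trace formula of \cite{LS}:
\begin{equation}\label{trace}
\tr B=-2\int_M\big(m-|\Omega|^2\big).
\end{equation}

\paragraph{\bf The lower bound for the index}
Assume now that $M$ is totally real. Then $\Omega=0$, so $\tr B=-2m$, and $z,e_1,\dots,e_m$ is a unitary basis of a complex subspace $W\subset\C^N$. If $\pi$ is the orthogonal projection onto $W$, then at every point of $M$
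\[
|H|^2=f^2+2|s|^2+2|\xi|^2+|h|^2+|k|^2+|H-\pi H\pi|^2 .
\]
Adding twice this identity to \eqref{B2} cancels all the negative terms:
\begin{equation}\label{squares}
B(H)+2|H|^2=\int_M\big(w_H^2+2(m+1)f^2+2|k|^2+2|H-\pi H\pi|^2\big).
\end{equation}
Thus every eigenvalue of $B$ is at least $-2$. Since their sum is $-2m$, at least $m$ of them are negative, and $\Ind(M)\geq m$.

We note that the argument gives something for every minimal submanifold. The real endomorphism of $\C^N$ defined by $H$ has squared norm $2|H|^2$, so \eqref{B1} yields $B(H)\geq-4|H|^2$. By \eqref{trace},
\[
\Ind(M)\geq\frac12\int_M\big(m-|\Omega|^2\big).
\]
The integrand is non-negative and vanishes exactly where the tangent space is complex, so this is a quantitative form of the theorem of Lawson and Simons.

\medskip
\paragraph{\bf The case of equality}
Suppose that $M$ is totally real and $\Ind(M)=m$. Then $B$ has exactly $m$ negative eigenvalues, all equal to $-2$. Let $E\subset\Herm$ be the corresponding eigenspace. By \eqref{squares}, every $H\in E$ satisfies
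\begin{equation}\label{vanish}
w_H=0,\qquad f=0,\qquad k=0,\qquad H=\pi H\pi
\end{equation}
at every point of $M$. Consequently $s=\frac12df=0$ as well, and
\[
iHz=\sum_a\xi_ae_a .
\]
This says that the Killing field generated by $e^{itH}$ is tangent to $M$. Call $X_H=\xi^\sharp$ the vector field it induces on $M$.

Since $M$ is totally real, it has local horizontal lifts $z$ to the sphere. These are isometric immersions into $\C^N$, along which $X_H$ is the linear field $iHz$. Hence $\langle\nabla_{e_a}X_H,e_b\rangle=\langle iHe_a,e_b\rangle=k_{ab}=0$, and $X_H$ is parallel.

Observe that a matrix $C$ such that $C=\pi C\pi$ and $Cz=0$ along $M$ must vanish, because differentiation gives $Ce_a=0$. We use this twice. If $X_H$ vanishes at one point, then it vanishes identically, so $Hz=0$ along $M$ and $H=0$. As $\dim E=m$, the fields $X_H$ therefore span every tangent space. Next, parallel fields commute, so $[H,H']z=0$ along $M$ for $H,H'\in E$, and $[H,H']=0$.

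Fix a point $z^0$ over $M$, with corresponding subspace $W^0\cong\C^{m+1}$. The flows of the fields $X_H$ act transitively on $M$, so the image of $M$ is the orbit $\exp(iE)\cdot[z^0]$. The matrices in $E$ commute and vanish on the orthogonal complement of $W^0$, so we may choose a unitary basis of $W^0$ in which they are all diagonal. By \eqref{vanish},
\[
\tr H=f+\tr h=w_H+(m+1)f=0 .
\]
Counting dimensions, $E$ consists of all real traceless diagonal matrices on $W^0$. The condition $f=\sum_jH_{jj}|z^0_j|^2=0$ for all of them means that the numbers $|z^0_j|$ are equal. The orbit is thus the Clifford torus of $\P(W^0)$, and $M$, being closed, covers it.

\medskip
\paragraph{\bf The index of the Clifford torus}
The preimage of $T^m$ in $S^{2m+1}$ has angular coordinates $\theta_0,\dots,\theta_m$ and metric $\frac1{m+1}\sum d\theta_j^2$. For $\ell\in\Z^{m+1}$, the horizontal gradient of $e^{i\ell\cdot\theta}$ has squared norm
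\begin{equation}\label{freq}
(m+1)|\ell|^2-\Big(\sum_j\ell_j\Big)^2 .
\end{equation}
The eigenfunctions of $T^m$ correspond to $\sum\ell_j=0$, so $\lambda_1(T^m)=2(m+1)$. The torus is flat, and by Oh's theorem the only unstable eigenforms in $\C\P^m$ are the parallel ones. They form a space of dimension $m$.

Since $\C\P^m$ is totally geodesic in $\C\P^n$, the Jacobi operator preserves the splitting into fields tangent and normal to $\C\P^m$. A field of the second kind is a map $v$ from the preimage of $T^m$ to $\C^{n-m}$ with $v(e^{it}z)=e^{it}v(z)$. Its second variation is $\int(|Dv|^2-m|v|^2)$, where $D$ is the horizontal derivative. The Fourier modes of $v$ have $\sum\ell_j=1$, and for these \eqref{freq} is at least $m$. No further unstable direction occurs, and Theorem \ref{index} is proved. \qed

\medskip
Coverings cannot be excluded from the statement. The frequencies of $T^n$ form the root lattice $A_n$. A finite covering corresponds to a lattice containing $A_n$, and by Oh's theorem its index in $\C\P^n$ is $n$ times the number of vectors of that lattice with $|\ell|^2<2$. So the coverings of index $n$ are given by the lattices with minimal squared norm $2$. The inclusions $A_7\subset E_7$ and $A_8\subset E_8$ are non-trivial examples.

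\section{The negative eigenvalues of $L\subset\C\P^n$ and its second fundamental form}

\paragraph{\bf The $1$-forms $\xi_H$}
From now on $L$ is minimal and Lagrangian, and repeated indices are summed. Along a local horizontal lift $z$, the vectors $z,e_1,\dots,e_n$ form a unitary basis of $\C^N$. Their Euclidean derivatives are
\begin{equation}\label{frame}
D_{e_a}z=e_a,\qquad D_{e_a}e_b=\nabla_{e_a}e_b+iA_{abc}e_c-\delta_{ab}z .
\end{equation}
Here $A$ is the second fundamental form, viewed as a symmetric traceless $3$-tensor. By the Gauss equation the scalar curvature is $n(n-1)-|A|^2$. Differentiating \eqref{entries} by means of \eqref{frame}, and separating real and imaginary parts, we get
\begin{align}
\nabla_as_b&=h_{ab}-A_{abc}\xi_c-f\delta_{ab},\label{ds}\\
\nabla_a\xi_b&=k_{ab}+A_{abc}s_c,\label{dxi}\\
\nabla_ck_{ab}&=A_{cbd}h_{ad}-A_{cad}h_{db}+\delta_{cb}\xi_a-\delta_{ca}\xi_b.\label{dk}
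\end{align}
By \eqref{dxi} the form $\xi$ is coclosed and $d\xi(e_a,e_b)=2k_{ab}$. Then \eqref{dk} gives
\[
(\Delta\xi)_b=-2\nabla_ak_{ab}=2(n-1)\xi_b-2A_{abd}h_{ad}.
\]
Hence the form $\eta=(\kappa-\Delta)\xi$ has components
\[
\eta_b=4\xi_b+2A_{abd}h_{ad}.
\]

At each point of $L$, the linear functions $f$, $\sqrt2s_a$, $\sqrt2\xi_a$, the diagonal entries of $h$, and $\sqrt2h_{ab}$, $\sqrt2k_{ab}$ for $a<b$, are orthonormal coordinates on $\Herm$. We obtain the pointwise identities
\begin{equation}\label{pointwise}
\sum_H\xi_a\eta_b=2\delta_{ab},\qquad \sum_Hk_{ac}\,\eta_b=0,\qquad \sum_H|\eta|^2=8n+4|A|^2 .
\end{equation}

The Killing field generated by $e^{itH}$ is tangent to $L$ exactly when $s=0$, that is when $f$ is constant. Adding a multiple of the identity to $H$ does not change this field. So the Killing fields of $\C\P^n$ tangent to $L$ are given by the matrices in
\[
\Kil=\{H\in\Herm\ :\ f_H\equiv0\},
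\]
and their dual forms on $L$ are the $\xi_H$ with $H\in\Kil$.

\begin{lemma}\label{contraction}
Let $\Xi$ be the linear map $H\mapsto\sqrt N\,\xi_H$ from $\Herm$ to the $L^2$ $1$-forms of $L$. Then $\|\Xi H\|\leq|H|$, with equality if and only if $H\in\Kil$. Every $1$-form $\alpha$ of norm one satisfies $|\Xi^*\alpha|\leq1$. If $|\Xi^*\alpha|=1$, then $H=\Xi^*\alpha$ lies in $\Kil$ and $\alpha=\Xi H$.
\end{lemma}

\begin{proof}
The trace of \eqref{ds} is $\nabla_as_a=\tr H-Nf$, so $N\int f_H=\tr H$. Applied to $H^2$, this reads
\[
|H|^2=N\int_L|Hz|^2=N\int_L\big(f^2+|s|^2+|\xi|^2\big).
\]
This proves the first assertion, and shows that $\Xi^*$ has norm at most one. If $H=\Xi^*\alpha$ is a unit vector, then $\langle\Xi H,\alpha\rangle_{L^2}=1$ while $\|\Xi H\|\leq1$. Therefore $\Xi H=\alpha$, and $H\in\Kil$ by the first assertion.
\end{proof}

\paragraph{\bf The sum rules}
Let $\{\alpha_j\}$ be an orthonormal basis of eigenforms of the Jacobi operator, with $(\Delta-\kappa)\alpha_j=\mu_j\alpha_j$. We number them so that $\mu_j<0$ exactly for $j\leq q=\Ind(L)$. Put
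\[
p_j=|\Xi^*\alpha_j|^2=N\sum_H\langle\xi_H,\alpha_j\rangle_{L^2}^2 .
\]
By Lemma \ref{contraction}, $0\leq p_j\leq1$. Integrating the first and third identities in \eqref{pointwise} and using Parseval's formula, we find
\begin{align}
-\sum_jp_j\mu_j&=N\sum_H\langle\xi_H,\eta_H\rangle_{L^2}=2nN,\label{first}\\
\sum_jp_j\mu_j^2&=N\sum_H\|\eta_H\|^2=4N(nN-\sigma).\label{second}
\end{align}
The first of these can be rewritten as
\begin{equation}\label{excess}
\Neg(L)=2nN+\sum_{j\leq q}(1-p_j)|\mu_j|+\sum_{j>q}p_j\mu_j .
\end{equation}
All the terms in the two sums are non-negative, which proves the inequality in Theorem \ref{total}.

\medskip
\paragraph{\bf The submanifolds with $\Neg(L)=2n(n+1)$}
Assume (a). By \eqref{excess} we have $p_j=1$ for $j\leq q$, and $p_j=0$ whenever $\mu_j>0$. By Lemma \ref{contraction}, for $j\leq q$ the matrix $H_j=\Xi^*\alpha_j$ lies in $\Kil$ and $\alpha_j=\sqrt N\xi_{H_j}$. This is (b).

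These forms are coclosed. An eigenfunction with eigenvalue in $(0,\kappa)$ would have as differential a non-zero exact form in their span, which is impossible. So $L$ is Hamiltonian stable.

To see that $A$ is parallel, expand $\eta_H$ in eigenforms. Only the indices $j\leq q$ contribute, and
\[
\eta_H=\sum_{j\leq q}|\mu_j|\langle\xi_H,\alpha_j\rangle_{L^2}\,\alpha_j=\sum_{j\leq q}|\mu_j|\tr(HH_j)\,\xi_{H_j}.
\]
The first two identities in \eqref{pointwise} then become
\begin{equation}\label{tight}
\sum_{j\leq q}|\mu_j|\,\xi_{H_j}\otimes\xi_{H_j}=2g,\qquad \sum_{j\leq q}|\mu_j|\,k_{H_j}\otimes\xi_{H_j}=0,
\end{equation}
where $g$ is the metric of $L$. Given $x\in L$ and $v\in T_xL$, consider
\[
H=\frac12\sum_{j\leq q}|\mu_j|\,\xi_{H_j}(v)\,H_j\in\Kil
\]
and the field $X=\xi_H^\sharp$. By \eqref{tight} and \eqref{dxi}, at the point $x$ we have $X=v$ and $\nabla X=0$. The flow of $X$ is induced by holomorphic isometries of $\C\P^n$, so it preserves $A$. Hence $\nabla_vA=(\mathcal L_XA)_x=0$. Thus (a) implies (c).

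Assume now (b). Then $\alpha_j=\sqrt N\xi_{H_j}$ for $j\leq q$, with $H_j\in\Kil$. The $H_j$ are orthonormal, because $\Xi$ is isometric on $\Kil$. Since $\xi$ is coclosed and $d\xi(e_a,e_b)=2k_{ab}$, we have $\langle\Delta\xi,\xi\rangle_{L^2}=2\int|k|^2$. As $\kappa=2N$, it follows that
\[
\Neg(L)=2N\int_L\sum_{j\leq q}\big(|H_j|^2-|k_{H_j}|^2\big).
\]
Fix $x\in L$. The quadratic form $H\mapsto|H|^2-|k_H(x)|^2$ on the span of the $H_j$ has its eigenvalues in $[0,1]$. For $H\in\Kil$ we have $f=0$, $s=0$ and, by \eqref{ds}, $h_{ab}=A_{abc}\xi_c$. So the value of this form, which is $2|\xi|^2+|h|^2$, depends only on $\xi_H(x)\in T_x^*L$. Its rank, and therefore its trace, is at most $n$. We conclude that $\Neg(L)\leq2nN$, so (b) implies (a).

\medskip
\paragraph{\bf Eigenforms on symmetric spaces}
To show that (c) implies (b) we first recall some standard results. Let $X=G/K$ be a compact connected Riemannian symmetric space, where $G$ is the identity component of the isometry group, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Extend the metric of $\mathfrak p$ to an invariant scalar product on $\mathfrak g$ with $\mathfrak k\perp\mathfrak p$. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, a Cartan subalgebra $\mathfrak t=\mathfrak a\oplus\mathfrak t_0$ with $\mathfrak t_0\subset\mathfrak k$, and compatible orderings of the roots and the restricted roots. We regard weights as elements of $\mathfrak t$. The half sum of the positive roots is $\rho=\rho'+\rho_0$, where $\rho'\in\mathfrak a$, and $\rho_0\in\mathfrak t_0$ is the half sum of the positive roots orthogonal to $\mathfrak a$. The projection to $\mathfrak a$ of a dominant weight is dominant for the restricted roots. Put
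\[
\Gamma=\{Y\in\mathfrak a:\exp Y\in K\},\qquad\Gamma^*=\{\nu\in\mathfrak a:\langle\nu,\Gamma\rangle\subset2\pi\Z\}.
\]

We use two facts. The Hodge Laplacian of $X$ is the Casimir operator of $G$, so it acts by $\langle\Lambda,\Lambda+2\rho\rangle$ on an irreducible module of forms with highest weight $\Lambda$ (see \cite{IT}). By the Cartan--Helgason theorem, in the form given in \cite[Chapter II]{T}, every dominant $\nu\in\Gamma^*$ is the highest weight of a spherical representation of $(G,K)$. Hence $\langle\nu,\nu+2\rho'\rangle$ is an eigenvalue of $\Delta$ on functions.

\begin{lemma}\label{symmetric}
On a compact connected symmetric space $X$, a $1$-form which is an eigenform of $\Delta$ with eigenvalue less than $\lambda_1(X)$ is dual to a Killing field.
\end{lemma}

\begin{proof}
Let $V$ be an irreducible submodule of the complexified eigenspace, with highest weight $\Lambda=\Lambda'+\Lambda_0\in\mathfrak a\oplus\mathfrak t_0$. We claim that no non-zero element $\nu$ of $\Gamma^*$ is a weight of $\mathfrak a$ on $V$.

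Suppose there is one. The restricted Weyl group preserves $\Gamma^*$ and the set of these weights, so we may assume that $\nu$ is dominant. Now $\Lambda'-\nu$ is a sum of positive restricted roots, and $\Lambda'+\nu+2\rho'$ is dominant. Their scalar product is therefore non-negative. Since also $\langle\Lambda_0,\rho_0\rangle=\langle\Lambda,\rho_0\rangle\geq0$, we get
\[
\langle\Lambda,\Lambda+2\rho\rangle\geq\langle\Lambda',\Lambda'+2\rho'\rangle\geq\langle\nu,\nu+2\rho'\rangle\geq\lambda_1(X),
\]
contrary to the hypothesis. This proves the claim.

Let $o$ be the base point, $\alpha\in V$ and $v\in\mathfrak a$. The function $Y\mapsto((\exp Y)^*\alpha)_o(v)$ on $\mathfrak a$ is a linear combination of the exponentials $e^{-i\langle\nu,Y\rangle}$, with $\nu$ a weight of $\mathfrak a$ on $V$. It is $\Gamma$-periodic, because $\exp\Gamma$ fixes both $o$ and $v$. By the claim it is constant. Thus $\alpha(\dot\gamma)$ is constant along the geodesic $\gamma(t)=\exp(tv)\cdot o$. Every geodesic is a $G$-translate of one of these, and $V$ is $G$-invariant. So $\alpha(\dot\gamma)$ is constant along every geodesic, which is the Killing equation.
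\end{proof}

\paragraph{\bf The submanifolds with parallel second fundamental form}
Let $\widetilde L$ be the universal covering of $L$, with a global horizontal lift $z\colon\widetilde L\to S^{2N-1}$. If an isometry $\varphi$ of $\widetilde L$ preserves $A$, then
\begin{equation}\label{extend}
z\circ\varphi=u(\varphi)\,z\qquad\mbox{for a unique }u(\varphi)\in\U(N).
\end{equation}
Indeed, by \eqref{frame}, the unitary map sending the frame $(z,e_a)$ at $x$ to the frame $(z,d\varphi(e_a))$ at $\varphi(x)$ does not depend on $x$.

Assume (c). We first check that $L$ itself is a symmetric space. By the Gauss equation $\widetilde L$ is one. Its transvections preserve the parallel tensor $A$, and they generate a connected transitive group $G_0$. Let $\gamma$ be a deck transformation and $x\in\widetilde L$. By \eqref{extend}, the points $\varphi\gamma\varphi^{-1}(x)$, for $\varphi\in G_0$, all have the same image in $\C\P^n$. The fibres of an immersion are discrete, so these points coincide, and $\gamma$ commutes with $G_0$.

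Let $r$ be the geodesic symmetry at $x$, and let $\tau$ be the transvection along a geodesic from $x$ to $\gamma x$. Then $r\gamma r(x)=r\tau(x)=\tau^{-1}(x)=\gamma^{-1}(x)$. Both $r\gamma r$ and $\gamma^{-1}$ commute with the transitive group $G_0$, so they are equal. Hence $r$ descends to $L$, and $L$ is symmetric.

Since $\lambda_1(L)\geq\kappa$, Lemma \ref{symmetric} shows that an eigenform of $\Delta-\kappa$ with negative eigenvalue is dual to a Killing field $Y$ of $L$. It remains to extend $Y$ to $\C\P^n$. The tensor $\mathcal L_YA$ is parallel, because isometries carry parallel tensors to parallel tensors. It is also linear in $\nabla Y$ with parallel coefficients. Therefore $|\mathcal L_YA|^2$ is a divergence, and $\mathcal L_YA=0$. By \eqref{extend}, the lifted flow of $Y$ is induced by a one-parameter group $e^{itH}$ of $\U(N)$. This proves (b), and completes the proof of Theorem \ref{total}. \qed

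\medskip
Neither half of (c) can be dropped. The orbit of \cite{BG} is Hamiltonian stable and is not parallel. The double covering $S^n\to\R\P^n$ is totally geodesic and has $\lambda_1=n<\kappa$.

\medskip
\paragraph{\bf The index and the scalar curvature}
Finally we prove Theorem \ref{scalar}. Note that $nN-\sigma\geq2n$ by the Gauss equation. From \eqref{first}, \eqref{second} and the Cauchy--Schwarz inequality,
\[
4n^2N^2\leq\Big(\sum_{j\leq q}p_j|\mu_j|\Big)^2\leq\Big(\sum_{j\leq q}p_j\Big)\Big(\sum_{j\leq q}p_j\mu_j^2\Big)\leq 4qN(nN-\sigma).
\]
This is the stated bound. Equality holds if and only if $p_j=1$ for $j\leq q$, $p_j=0$ whenever $\mu_j>0$, and $\mu_1=\dots=\mu_q$.

By \eqref{excess} and Theorem \ref{total}, the first two conditions together are equivalent to (c). When they hold, $\alpha_1,\dots,\alpha_q$ are Killing forms, and by \eqref{tight} they span every cotangent space. A Killing form satisfies $\Delta\alpha=2\,{\rm Ric}(\alpha)$. So the third condition then holds if and only if $L$ is Einstein.

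By the classification in \cite{NT} and \cite{DLVW}, a minimal Lagrangian submanifold with parallel second fundamental form is locally congruent to $\R\P^n$, to one of the spaces \eqref{list}, or to a Calabi product. A Calabi product has a flat local factor. If it is Einstein and attains the bound, then $\sigma=0$ and its index is $n$, so it covers $T^n$ by Theorem \ref{index}. Conversely $\R\P^n$, $T^n$ and the spaces \eqref{list} are Einstein and have parallel second fundamental form, and they are Hamiltonian stable by \cite{O} and \cite{AO}. \qed

\end{document}
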